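\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Vb}{\overline{V}_{k,\cL}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
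\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Reduction mod $p$ of semi-stable representations of all weights:\\ the optimal bound on the $\cL$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every odd prime $p$ and every weight $k\ge4$, we give a closed formula for the largest $\tau$ such that $\Vb\simeq\ind\omega_2^{k-1}$ whenever $v_p(\cL)<\tau$. It has the form $-\frac{p-1}{2(p+1)}k+O(\log k)$. We also prove congruences modulo higher powers of $p$ in this range, and a bound with the same main term for $p=2$.
\end{abstract}

\section{Introduction}

Let $p$ be a prime, let $v$ be the valuation with $v(p)=1$, and choose $\varpi$ with $\varpi^2=p$. The coefficient field $E$ is a finite extension of $\Q_p(\varpi)$, enlarged as needed. For $k\ge4$ and $\cL\in E$, write $V_{k,\cL}$ for the irreducible semi-stable representation of $G_{\Q_p}$, of Hodge--Tate weights $(0,k-1)$, whose contravariant filtered module is given by
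\[
\varphi e_1=\varpi^ke_1,\quad \varphi e_2=\varpi^{k-2}e_2,\quad Ne_1=e_2,\quad \Fil^{k-1}=E(e_1+\cL e_2).
\]
Its semi-simplified reduction $\Vb$ is known for $k\le p+1$ and $p\ge5$ \cite{BM02,GP19,CG23}. We write $\ind\omega_2^{k-1}$ for the semi-simplified induced representation with determinant $\omega^{k-1}$. It is reducible exactly when $p+1\mid k-1$.

For odd $p$, Bergdall--Levin--Liu \cite{BLL23} proved that $\Vb\simeq\ind\omega_2^{k-1}$ if $v(\cL)<2-k/2-v((k-2)!)$, and left open how far this is from optimal. Chitrao--Ghate \cite{CG26} obtained the same conclusion for $v(\cL)<1-k/2$ when $p\ge5$ and $k\in[p+5,2p]\cup[2p+6,3p+1]$. Global results suggest that much more is true. Bergdall--Pollack \cite{BP24} conjectured that valuations of $\cL$-invariants of newforms equidistribute on $[-\frac{p-1}{2(p+1)}k,0]$. An \cite{An24} proved this, and computed almost all the valuations, for $p\ge11$ and residual representations that are reducible and very generic at $p$. In the crystalline case, Arsovski \cite{Ars19} came within a logarithm of the expected bound.

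Our aim is to find the exact bound, by a local argument. Put
\[
r=k-2=(p+1)m+s\quad(0\le s\le p),\qquad n=r-m=pm+s,
\]
and, for odd $p$,
\begin{equation}\label{tau}
\tau=-v\binom rm+\min\left\{1+m-\frac r2-v(n),\ \min_{1\le \ell\le m}\left(v\binom r{m+p\ell}-v(\ell)-\frac{(p-1)\ell}2\right)\right\}.
\end{equation}

\begin{theorem}\label{main}
Let $p$ be odd and $k\ge4$.
\begin{enumerate}
\item If $v(\cL)<\tau$, then $\Vb\simeq\ind\omega_2^{k-1}$.
\item There is an $\cL\in\overline\Q_p$ with $v(\cL)=\tau$ and $\Vb\not\simeq\ind\omega_2^{k-1}$.
\end{enumerate}
\end{theorem}

It is immediate from \eqref{tau} that $-2\log_pr\le\tau+\frac{(p-1)r}{2(p+1)}\le1$. The next result goes beyond the reduction mod $p$.

\begin{theorem}\label{cong}
Let $p$ be odd, $k\ge4$ and $v(\cL),v(\cL')<\tau$. Then $V_{k,\cL}$ and $V_{k,\cL'}$ contain lattices that are isomorphic modulo $p^\tau(1/\cL-1/\cL')$. If the minimum in \eqref{tau} is attained by its first entry, no lattices in them are isomorphic modulo a smaller ideal.
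\end{theorem}

The prime $2$ is excluded in \cite{BLL23} and \cite{CG26}. For it we do not find the exact bound in every weight, but we prove the following.

\begin{theorem}\label{two}
Let $p=2$ and $k\ge5$, and put $\tau_2=-r/6-v\binom rm-\lfloor\log_2r\rfloor$. If $v(\cL)<\tau_2$, then $\Vb\simeq\ind\omega_2^{k-1}$. For $k=3\cdot2^j+1$ with $j\ge1$, this conclusion fails when $v(\cL)=\tau_2+1/3$.
\end{theorem}

Here is the plan. In Section~\ref{prelim}, we write down Frobenius on Kisin's module attached to $V_{k,\cL}$. The key choice is to approximate the logarithm by a \emph{Laurent} polynomial with exponents in $[-m,n]$. In Section~\ref{kill}, we work on the circle $v(u)=\frac{p+1}{2p}$ and remove the positive powers of $u$ from this matrix. The result is integral, which gives the reduction. Section~\ref{towards} shows that, if the reduction were still constant at $v(\cL)=\tau$, one entry of the new matrix would vanish mod $p$ and another would be a polynomial in $1/\cL$. We compute these entries and find that this is never so. The theorems are deduced in Section~\ref{final}.

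Descending an explicit Frobenius matrix by row operations is the strategy of \cite{BL22,BLL23}, and working on a single circle follows \cite{KL15}. Proposition~\ref{family} is in substance due to Rozensztajn \cite{Roz20}. Congruences are deduced from families in small weight in \cite{CoG26}. The ghost slopes appearing in \cite{An24} suggested the shape of \eqref{tau}, but are not used in the proofs.

\section{Preliminaries}\label{prelim}

Set $h=k-1$, $\eps=(-1)^r$, $\theta=\frac{p-s}{p+1}$, and
\[
x=u/p,\quad y=u^p/p,\quad z=\varpi^{-r}u^n,\quad A_-=(1-1/x)^h,\quad A_+=(1-y)^h.
\]
Let $v_\rho(\sum a_ju^j)=\inf_j(v(a_j)+\rho j)$. Write $E_{ij}$ for the matrix units, $U(b)=1+bE_{12}$ and $L(c)=1+cE_{21}$. We start with three elementary lemmas.

\begin{lemma}\label{log}
Let $\lambda_0=\sum_{i=1}^m\frac1i-\sum_{i=1}^n\frac1i$ and $\lambda_j=\frac{(-1)^{j-1}}j\binom r{m+j}\binom rm^{-1}$ for $j\neq0$. Then $P(x)=\sum_{j=-m}^n\lambda_jx^j$ is congruent to $\log x$ modulo $(x-1)^h$.
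\end{lemma}
\begin{proof}
Let $L_j(X)$ be the Lagrange polynomials for the $h$ nodes $-m,\dots,n$. The coefficient of $(x-1)^i$ in $x^X$ has degree $i$ in $X$, so $x^X\equiv\sum L_j(X)x^j$ modulo $(x-1)^h$. Differentiate at $X=0$ and note that $L_j'(0)=\lambda_j$.
\end{proof}

In the next two lemmas $p$ is odd. For $0\le i<m$, define the integers
\[
\alpha_i=v\binom r{pi+s}-v(m-i)+\frac{p-1}2i,\qquad \beta_i=v\binom ri-v(m-i)+\frac{p-1}2i.
\]
Put $\mu_0=1-s/2-v(n)$ and $\mu=\min(\mu_0,\min_i\alpha_i)$, so that $\tau=\mu-v\binom rm-\frac{p-1}2m$. We have $\mu_0=1/2$ if $s=1$, and $\mu_0\le0$ otherwise. Call $i$ \emph{deep} if $p^{v(m-i)}>(p+1)i+s$.

\begin{lemma}\label{comb}
\begin{enumerate}
\item If $i$ is deep, then $\alpha_i=\beta_i$.
\item If $\mu\ne1/2$, all $\beta_i\ge\mu$. If $\mu=1/2$, then $s=1$, $m\equiv-1\bmod p$, $\beta_0=0$, and $\beta_i\ge1$ for $i\ge1$.
\item Let $\mu<\mu_0$ and $I=\{i:\min(\alpha_i,\beta_i)=\mu\}$. If $\mu<0$, every $i\in I$ is deep. If $\mu=0$, then $s=1$, and a non-deep $i\in I$ has either $i=0$, or $p=3$, $i=1$ and $v(m-1)=1$.
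\item $v(\lambda_0)\ge\tau$, with strict inequality if $\mu=1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r_i=(p+1)i+s=r-(p+1)(m-i)$. If $i$ is deep, then $v(r-j)=v(r_i-j)$ for $0\le j<r_i$. So both binomial coefficients have the valuation of $\binom{r_i}i$, proving (1).

Suppose $i\ge1$ is not deep. Since $p^{i+1}>r_i$, we have $v(m-i)\le i$, so $\alpha_i,\beta_i\ge0$. If one of them vanishes and $s=1$, then $p=3$, $v(m-i)=i$ and $3^i\le4i+1$, so $i\le2$. The case $i=2$ is impossible, since then $9\mid r$ and $3$ divides $\binom r2$ and $\binom r7$. If $0$ is not deep, then $\alpha_0\ge\beta_0=-v(m)$, and either $\beta_0=0$, or $s=p$ and $\beta_0=-1>\mu_0$. Finally, $\mu=1/2$ forces $s=1$, $m\ge1$ and $\alpha_0=v(r)-v(m)>0$, where $r\equiv m+1\bmod p$. These facts give (2) and (3).

If $m=0$, then $v(\lambda_0)\ge-v(r)\ge\tau$. Otherwise $\tau\le\mu-m$ and $v(\lambda_0)\ge-\lfloor\log_pn\rfloor$. Now (4) follows from $n<p^{m+1}$, and from $n<p^m$ when $\mu=1/2$.
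\end{proof}

\begin{lemma}\label{terms}
Let $\rho=\frac{p+1}{2p}$ and $F=p^{-\tau}(P(y)-pP(x))$. The non-constant terms of $F$ have the following valuations $v_\rho$.
\begin{enumerate}
\item The terms in $x^{p(m-i)}$ and $y^{i-m}$, for $0\le i<m$, have valuations $\alpha_i-\mu$ and $\beta_i-\mu$.
\item The other terms in $x^j$, for $1\le j\le n$, have valuation at least $\mu_0-\mu+\frac{s+(p-1)(n-j)}{2p}$. The term in $x^n$ always has valuation $\mu_0-\mu+\frac s{2p}$.
\item The terms in $y^j$ and $x^{-j}$, for $j\ge1$, have valuation at least $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $v_\rho(x)=-\frac{p-1}{2p}$ and $v_\rho(y)=\frac{p-1}2$. For $j\ge1$, the term in $x^j$ therefore has valuation
\[
1-\tfrac s2-v(j)-\mu+v\tbinom r{n-j}+\tfrac{s+(p-1)(n-j)}{2p}.
\]
This and the same computation for $y^{i-m}$ give (1) and (2), since $v(j)\le v(n)$ in (2). The valuation of the term in $x^{-j}$ exceeds that of the term in $y^{-j}$ by more than $2$. That of the term in $y^j$ exceeds that of the term in $x^j$ by $j\frac{p^2-1}{2p}-1$, which is at least $1$ unless $(p,j)=(3,1)$. In that case it is at least $2/3$ by (2), and it lies in $\frac12\Z$.
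\end{proof}

Now let $p$ be any prime. Choose a compatible system of roots of $p$, and let $G_\infty$ be the absolute Galois group of $\Q_p(p^{1/p^\infty})$. Semi-simple mod $p$ representations are tame, so they are determined by their restriction to $G_\infty$.

Let $V$ be semi-stable, with contravariant filtered module $D$ having non-negative jumps. Kisin \cite[\S\S1.2, 1.3, 2.1]{Kis06} attaches to it a $\varphi$-module $\cM$ on the open unit disc, where $\varphi(u)=u^p$, with the following properties.
\begin{itemize}
\item The map $\varphi^*\cM\to\cM$ is an isomorphism away from $u=p$.
\item On $v(u)>1/p$, $\cM$ consists of the sections of $D[\log u]^{N=0}$, with poles allowed at $u=p$, whose expansion at $u=p$ lies in $\Fil^0$. Here $N\log u=1$, and $\log u$ is expanded as $\log x$.
\item $\cM$ descends to a $\varphi$-module over $\cO_E[[u]]$ whose \'etale $\varphi$-module corresponds contravariantly to a lattice in $V|_{G_\infty}$.
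\end{itemize}
Moreover, an \'etale $\varphi$-module over the Robba ring has a unique \'etale descent to the bounded Robba ring \cite[Theorem 1.6.5]{Ked08}.

For $g=\smat abcd$, put
\[
[g]=\mat{\eps u^{m+1}c}{\eps u^hd}{a}{u^nb},\quad
B(g)=\mat{d}{\eps u^{m+1}c}{\eps u^{-m-1}b}{a},\quad
\Phi(g)=\mat{\varphi d}{\eps u^{p-s}\varphi c}{\eps u^{s-p}\varphi b}{\varphi a}.
\]
The maps $B$ and $\Phi$ are multiplicative, and $B(\gamma)^{-1}[g]\varphi(B(\gamma))=[\gamma^{-1}g\Phi(\gamma)]$. For $0<\rho<1$, we say that $g$ \emph{represents $V$ at $\rho$} if $\cM$ has a basis on $\rho\le v(u)\le p\rho$ in which $\varphi$ has matrix $[g]$ on the circle $v(u)=\rho$.

\begin{lemma}\label{gauge}
Suppose that $g$ represents $V$ at $\rho$.
\begin{enumerate}
\item If $\gamma^{\pm1}$ are power series converging on $v(u)\ge\rho$, then $\gamma^{-1}g\Phi(\gamma)$ represents $V$ at $\rho$.
\item If $g^{\pm1}$ converge on $0<v(u)\le\rho$, then $g$ represents $V$ at every $\rho'<\rho$. If also $g\in\GL_2(\cO_E[[1/u]])$, then $[g]$ defines the \'etale $\varphi$-module of a lattice in $V|_{G_\infty}$.
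\end{enumerate}
\end{lemma}
\begin{proof}
For (1), multiply the basis $f$ by $B(\gamma)$. For (2), the formula $f=\varphi(f)[g]^{-1}$ extends $f$ successively to a basis on $0<v(u)\le p\rho$. Then use the uniqueness of the \'etale descent.
\end{proof}

\begin{lemma}\label{matrix}
Let $1/p<\rho<1$, $\cL\ne0$ and $K=1+\frac{P(y)-pP(x)}{(1-p)\cL}$. Then
\[
g=\mat{K/A_+}{z^{-1}}{-zA_-/A_+}{0}
\]
represents $V_{k,\cL}$ at $\rho$. Also, $\diag(1/A_+,A_-)$ represents the crystalline representation of weight $k$ with $a_p=0$, whose reduction is $\ind\omega_2^h$.
\end{lemma}
\begin{proof}
Put $\hat e_1=e_1-(\log u)e_2$. By Lemma~\ref{log},
\[
f_1=(1-x)^{-h}\bigl(\hat e_1+(\cL+P(x))e_2\bigr),\qquad f_2=\varpi^r(1-p)\cL e_2
\]
form a basis of $\cM$ on $1/p<v(u)<\infty$. We find $\varphi f_2=\varpi^rf_2$ and $A_+\varphi f_1=\varpi^{-r}(p-u)^hf_1+Kf_2$, which is the matrix $[g]$. For $a_p=0$ we have $\varphi e_1=p^he_2$, $\varphi e_2=-e_1$ and $\Fil^h=Ee_1$, and we use the basis $(1-x)^{-h}e_1$, $p^he_2$. The reduction is computed in \cite[Proposition 3.2]{Bre03}.
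\end{proof}

\section{Killing positive powers of $u$}\label{kill}

In this section and the next, $p$ is odd and $\rho=\frac{p+1}{2p}$. Put $t=p^\tau/((1-p)\cL)$, so that $K=1+tF$. Let $\cO=\Z_p$ if $s=0$, and $\cO=\Z_p[\varpi]$ otherwise. Let $\pi$ be a uniformizer of $\cO$, and put $\Lambda=\cO[[t]]$ and $\fm=(\pi,t)$.

Consider the monomials $cu^j$, with $c\in\cO[1/p]$, such that $v_\rho(cu^j)\ge0$. When $s=p$ and $v(j)\le v(n)$, we require this inequality to be strict. These monomials are closed under products. Let $\cA$ be the $\fm$-adic completion of their $\Lambda$-span. A monomial lies in $\pi\cA$ if
\begin{equation}\label{small}
v_\rho\ge1,\qquad\text{or}\quad v_\rho>\tfrac12\text{ and }s\ge1,\qquad\text{or}\quad v_\rho\ge\tfrac12\text{ and }0<s<p.
\end{equation}
In particular $A_+\equiv1\bmod\pi$. Define
\[
\fA=\mat{\cA}{z^{-1}\cA}{z\cA}{\cA}.
\]
The \emph{weight} of a monomial in $\fA$ is $v_\rho$ of the corresponding monomial in $\cA$. Note that $v_\rho(z)=\frac s{2p}$. Let $\fA_+$ be topologically spanned by the monomials $cu^jE_{ii'}$ with $j\ge1$ and the constant multiples of $E_{21}$, and $\fA_-$ by the other monomials. Both are closed under products. Write $\pr_\pm$ for the projections of $\fA=\fA_+\oplus\fA_-$.

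\begin{lemma}\label{order}
\begin{enumerate}
\item The coefficient of $u^{-j}$ in an element of $\fA_-$ has valuation at least $j/2$.
\item $\Phi(\fA_+)\subset\fA$. Every monomial of $\fA_+$ that is not a multiple of $uE_{12}$ is sent into $\pi\fA$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The valuation lies in $\frac12\Z$ and is at least $\rho j-\frac s{2p}$. This exceeds $\frac{j-1}2$ unless $(j,s)=(0,p)$, and then the strict inequality in the definition of $\cA$ applies.

(2) On $u^jE_{ii}$, $u^jE_{21}$ and $u^jE_{12}$, the map $\Phi$ raises the weight by
\begin{equation}\label{gain}
\rho(p-1)j,\qquad \rho\bigl((p-1)j+p-s\bigr)+\tfrac sp,\qquad \rho\bigl((p-1)j-p+s\bigr)-\tfrac sp
\end{equation}
respectively. The image corresponds to a monomial in $u^p$, so its weight lies in $v(\pi)\Z$. The gains exceed $1/2$, except for $uE_{12}$. There the gain is $\frac{(p-1)s-(p+1)}{2p}$, which exceeds $-v(\pi)$, and is positive if $s=p$.
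\end{proof}

The following proposition will be used for $\fA$ and for two variants of it.

\begin{proposition}\label{descent}
Let $\Phi':\fA_+\to\fA$ be $\Lambda$-linear and multiplicative, and set $\Phi'(1+\delta)=1+\Phi'(\delta)$. Let $\fa\subset\fm$ be an ideal, $g_0\in\fA_-^\times$, and $g'\in g_0+\fa\fA$. Assume that $\Psi(\delta)=\pr_+(g_0\Phi'(\delta)g_0^{-1})$ satisfies $\Psi^2\equiv0\bmod\fm$. Then $\gamma^{-1}g'\Phi'(\gamma)\in g_0+\fa\fA_-$ for some $\gamma\in1+\fa\fA_+$.

The assumption holds if $\Phi'\equiv\Phi\bmod\fm$ and the $(1,2)$ entry $b$ of $g_0$ is $z^{-1}$ or $0$ modulo $\fm\fA$.
\end{proposition}
\begin{proof}
Suppose $g'=(1+\delta)g_i$ with $\delta\in\fa\fm^i\fA$ and $g_i\in g_0+\fa\fA_-$. Put $\delta'=(1+\Psi)\pr_+\delta$. Then
\[
(1+\delta')^{-1}g'\Phi'(1+\delta')\equiv\bigl(1+\delta-\delta'+g_0\Phi'(\delta')g_0^{-1}\bigr)g_i\mod\fa\fm^{i+1}.
\]
The projection of the bracket to $\fA_+$ is $\Psi^2\pr_+\delta\equiv0$. So we may pass from $i$ to $i+1$, and the process converges.

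For the last claim, work modulo $\fm$. By Lemma~\ref{order}(2), $\Psi(\delta)$ depends only on the $uE_{12}$ term of $\delta$. The $(1,2)$ entry of $g_0u^sE_{21}g_0^{-1}$ is $-u^sb^2/\det g_0$, which has degree at most $s-2n<1$. So $\Psi(\delta)$ has no $uE_{12}$ term.
\end{proof}

\begin{theorem}\label{normal}
There is an invertible matrix $g_-$ of power series in $1/u$ over $\Lambda$ with the following properties.
\begin{enumerate}
\item It represents $V_{k,\cL}$ at $1/2$ whenever $v(t)>0$.
\item Its coefficient of $u^{-j}$ has valuation at least $j/2$, and its constant term is $\smat{a_0}{b_0}0{d_0}\equiv1\bmod\fm$.
\item If $\mu=\mu_0$, then $b_0$ is a unit times $t$ modulo $(\pi,t^2)$.
\item If $\mu\ne1/2$, then $g_-=\gamma^{-1}g\Phi(\gamma)\in\fA_-^\times$ with $\gamma^{\pm1}\in1+\fA_+$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $F_nu^n$ be the term of $F$ in $x^n$, and put $b=-t\varpi^rF_n$. By Lemma~\ref{terms}(2), $v(\varpi^rF_n)=\mu_0-\mu$. We shall use the identity
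\begin{equation}\label{factor}
\mat{1+tF}{z^{-1}}{-zA_-}0=U(\beta)\,L(-zA_-)\mat1{z^{-1}}0{A_-},\qquad\beta=-\frac{tF}{zA_-}.
\end{equation}

First assume $\mu\ne1/2$. Lemmas~\ref{comb} and \ref{terms} show that $F\in\cA$. Indeed, if $s=p$, a non-constant term with $v_\rho=0$ has exponent $\pm p(m-i)$ with $v(m-i)\ge-\mu>v(n)$. So $g\in\fA$, and $g$ is congruent to \eqref{factor} modulo $\pi$. Modulo $\pi$, the series $F$ has degree at most $n$, so $\beta$ has degree at most $0$, with constant term $b$.

Write $zA_-=w_++w_-$, where $w_-$ collects the negative powers of $u$. Put
\[
\gamma_0=L(-w_+),\qquad g_0=L(-w_-)\mat1{z^{-1}}0{A_-},\qquad\delta=\beta\gamma_0^{-1}E_{12}\gamma_0\in t\fA.
\]
Then $\gamma_0^{-1}g\equiv(1+\delta)g_0\bmod\pi$. The $(1,2)$ entry of $\delta$ is $\beta$. So by Lemma~\ref{order}(2), $\gamma_1=\gamma_0(1+\pr_+\delta)$ satisfies $\Phi(\gamma_1)\equiv1\bmod\pi$. Hence
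\[
\gamma_1^{-1}g\Phi(\gamma_1)\equiv(1+\pr_-\delta)g_0\mod(\pi,t^2).
\]
Proposition~\ref{descent} with $\fa=(\pi,t^2)$ now gives $g_-$, with $b_0\equiv b\bmod\fa$. The other claims follow from Lemmas~\ref{gauge} and \ref{order}(1).

Next assume $\mu=1/2$. Then $s=1$ and $m\ge2$, and the term $\phi$ of $F$ in $y^{-m}$ has $v_\rho(\phi)=-1/2$. We deal with it in three steps.

\emph{Step 1.} We have $tz\phi=cx$ with $c\in t\Lambda$. Write $g=g'L(cx)$, where $g'$ is $g$ with $t\phi$ subtracted from its $(1,1)$ entry. By Lemmas~\ref{comb} and \ref{terms}, $F-\phi-F_nu^n$ lies in $\pi\cA$, and so does $\phi(1-A_+)$. Thus $g'\in\fA$, and modulo $\pi$ it is the right side of \eqref{factor} with $\beta=b/A_-$.

As $A_-^{\pm1}\equiv1\mp h/x\bmod\pi$, the matrix $U(\beta)L(-zA_-)U(-\beta)$ is congruent to some $\gamma_0\in1+\fA_+$ involving only the exponents $0$, $n-1$ and $n$. We have $(\gamma_0-1)^2\equiv0$ and $\Phi(\gamma_0)\equiv1$ modulo $\pi$.

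Put $\Phi'=L(cx)\Phi(\cdot)L(-cx)$. The first two gains in \eqref{gain} are at least $4/3$ and $5/3$, while $cxE_{21}$ has weight $-1/2$. So $\Phi'\equiv\Phi\bmod\pi$. Apply Proposition~\ref{descent} to $\gamma_0^{-1}g'\Phi'(\gamma_0)$, with $\fa=(\pi)$. We find that $g_1L(cx)$ represents $V_{k,\cL}$ at $\rho$, and hence at $1/2$, where
\[
g_1\in\mat1{z^{-1}+b}0{A_-}+\pi\fA_-.
\]

\emph{Step 2.} Let $\fB=M_2(\Lambda\langle(u/\varpi)^{\pm1}\rangle)$, with $\fB_\pm$ defined like $\fA_\pm$. The coefficient of $u^{-j}$ in an element of $\pi\fA_-$ has valuation at least $\frac{j+1}2+\frac{j-1}{2p}$. So in $g_1$ it has valuation at least $1$ for $j=1$, and at least $1+j/2$ for $j\ge2$. (For $z^{-1}$, use $m\ge2$.) Therefore
\[
g_1=M_0+M_1x^{-1}+M_2x^{-2},\qquad M_0,M_1\in M_2(\Lambda),\quad M_2\in M_2(\Lambda\langle\varpi/u\rangle),\quad M_0\equiv1\bmod\fm.
\]
Let $Q=M_0E_{21}M_0^{-1}$. Then $Q^2=0$ and $Q_{11},Q_{12}\in\fm$. For $\eta\in t\Lambda$ and $\gamma=1+\eta xQ$, we have
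\[
\Phi(\gamma)=L(\eps\eta Q_{12}x)+\eta\mat{Q_{22}y}{\eps Q_{21}u^{p-1}y}0{Q_{11}y}=L(\eps\eta Q_{12}x)\,g_2.
\]
Here $g_2\in1+(\pi,t^2)\fB$, because $v_{1/2}(y)\ge1/2$ and $v_{1/2}(x)=-1/2$. So $\gamma^{-1}g_1L(cx)\Phi(\gamma)=g_3g_2$, where
\[
g_3=(1-\eta xQ)\,g_1\,(1+c'xE_{21}),\qquad c'=c+\eps\eta Q_{12}.
\]
In $g_3$, the coefficient of $x^2$ vanishes. That of $x$ is $(c'-\eta-\eta c'q)M_0E_{21}$, where $q=(M_0^{-1}M_1)_{12}$. The map $\eta\mapsto c'(1-\eta q)$ is a contraction of $t\Lambda$, and we take $\eta$ to be its fixed point. Then $g_3\in M_2(\Lambda\langle\varpi/u\rangle)$ and $g_3\equiv g_1\bmod t$. The $(1,2)$ entries of $g_3$ and $g_1$ agree modulo $t\fm$.

\emph{Step 3.} Choose $e\in t\Lambda$ with $L(-e)g_3\in\fB_-$. Then $\Phi(L(e))\equiv1\bmod\pi\fB$. Lemma~\ref{order}(2) holds for $\fB$, since the gains in $v_{1/2}$ are $\frac{p-1}2$ times $j$, $j+1$ and $j-1$. Apply Proposition~\ref{descent} in $\fB$ to $L(-e)g_3g_2\Phi(L(e))$, with $g_0=L(-e)g_3$ and $\fa=(\pi,t^2)$. This gives $g_-$, again with $b_0\equiv b\bmod\fa$.
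\end{proof}

\section{Towards optimality}\label{towards}

We first show that constancy of the reduction on a closed disc gives a family over that disc. Compare \cite{Roz20}; we include a direct proof of what we need.

\begin{proposition}\label{family}
Let $\tau'\in\Q$, and suppose that $\Vb\simeq\ind\omega_2^h$ whenever $v(\cL)\le\tau'$. Put $t'=p^{\tau'}/((1-p)\cL)$. Then there is a representation $T$ of $G_{\Q_p}$ over $\cO_E\langle t'\rangle$, constant modulo $\pi_E$, which specializes to a lattice in $V_{k,\cL}$ at each $t'\neq0$. The periods of $\hat e_1$ and $\cL e_2$ in a basis of $T$ may be taken in $(A_{\rm cris}\hat\otimes\cO_E\langle t'\rangle)[1/p]$, with determinant a unit of $E\langle t'\rangle$ times a fixed period of the $h$-th power of the cyclotomic character.
\end{proposition}
\begin{proof}
Let $\overline T=\ind\omega_2^h$ if $s<p$. If $s=p$, the two characters in $\ind\omega_2^h$ differ by the unramified quadratic character, and we let $\overline T$ be the unique non-split extension of one by the other. Then $\overline T$ has scalar endomorphisms. Each $V_{k,\cL}$ with $v(\cL)\le\tau'$ comes from a deformation of $\overline T$ (by Ribet's lemma if $s=p$), and this deformation is unique.

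Let $R$ be the universal deformation ring of $\overline T$. By \cite[\S\S2.5--2.7]{Kis08}, the semi-stable deformations of weights $(0,h)$ form a closed subscheme of $\operatorname{Spec}R[1/p]$. It carries a locally free filtered $(\varphi,N)$-module and a period isomorphism, both compatible with specialization. Take the reduced locus where $\varphi$ has eigenvalues $\varpi^k,\varpi^{k-2}$, and discard its isolated points. Let $S$ be the image of $R$ in its coordinate ring.

In local eigenbases, write $\Fil^h=\langle e_1+\lambda e_2\rangle$ and $Ne_1=\nu e_2$. By weak admissibility this is possible, and $\lambda,\nu$ have no common zero. So $\cL=[\lambda:\nu]$ is a morphism $\operatorname{Spec}S[1/p]\to\mathbb P^1$. It is injective on $\overline\Q_p$-points, so $S[1/p]$ has pure dimension one. Its image contains all but finitely many points of the disc $v(t')\ge0$.

Let $\xi\in\fm_S$ be such that $S$ is finite over $\cO_E[[\xi]]$. Let $\sum_iQ_i(X)\xi^i\in\cO_E[[\xi]][X]$ be the primitive minimal polynomial of $t'$. For all but finitely many $t'$ in the disc, the series $\sum Q_i(t')\xi^i$ has exactly one zero with $v(\xi)>0$. This zero is simple for almost all $t'$, because $t'$ is not constant on any component. By Weierstrass preparation, $|Q_0(t')|<|Q_1(t')|$ and $|Q_i(t')|\le|Q_1(t')|$ for all $i$. Hence $Q_i/Q_1\in\cO_E\langle t'\rangle$ and $Q_0/Q_1\in\pi_E\cO_E\langle t'\rangle$. By Hensel's lemma, the zero is given by an element of $\pi_E\cO_E\langle t'\rangle$.

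Every $f\in\fm_S$ is a difference of two such elements, namely $f+\xi^j$ and $\xi^j$ for large $j$. We thus get a homomorphism $S\to\cO_E\langle t'\rangle$ sending $\fm_S$ into $(\pi_E)$, and hence $T$. Over the principal ideal domain $E\langle t'\rangle$, a generator of $\Fil^h$ is the sum of generators of the two eigenlines. These play the roles of $e_1$ and $\cL e_2$, and the period isomorphism gives the last claim.
\end{proof}

Embed our rings in the period rings by $u\mapsto[p^\flat]$. Fix $\sigma\in G_\infty$ that fixes all the chosen roots of $p$ and induces Frobenius on $\overline\F_p$. Let $J=\diag(u^{-h/(p^2-1)},u^{-ph/(p^2-1)})$. For any matrix $M=\smat abcd$,
\begin{equation}\label{tame}
J^{-1}[M]\varphi(J)=\mat{\eps u^\theta c}{\eps d}a{u^{-\theta}b},\qquad J^{-1}B(M)J=\mat d{\eps u^\theta c}{\eps u^{-\theta}b}a.
\end{equation}
Put $H=J^{-1}[g_-]\varphi(J)$. Fontaine's equivalence, applied to $[g_-]$ over the finite quotients of $\Lambda$, gives a representation of $G_\infty$ over $\Lambda$. Its trace specializes to the trace of $V_{k,\cL}$ when $v(t)>0$.

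\begin{lemma}\label{trace}
If $b_0\bmod\pi$ has finite order $e$ in $t$, then this trace is not constant in $t$ modulo $(\pi,t^{e+1})$.
\end{lemma}
\begin{proof}
Modulo $\pi$ we have $H=\smat0{\eps d_0}{a_0}{b_0u^{-\theta}}$. If $\theta=0$, then $\sigma$ acts by a conjugate of $H$, whose trace is $b_0$.

If $\theta>0$, the residual representation is absolutely irreducible. A constant trace would then make the representation constant \cite[Th\'eor\`eme 1]{Car94}, hence tame. The first coordinate $\xi=\sum\xi_jt^j$ of a period vector satisfies
\[
\varphi^2\xi=\eps a_0d_0\xi+b_0u^{-\theta}\varphi\xi,
\]
and we may assume $\xi_0\ne0$. So $\xi_j\in\overline\F_p$ for $j<e$, and $\xi_e^{p^2}-\eps\xi_e=cu^{-\theta}+c'$ with $c,c'\in\overline\F_p$ and $c\neq0$. Thus $\xi_e$ has $u$-adic valuation $-\theta/p^2\notin\Z_{(p)}$, contradicting tameness.
\end{proof}

\begin{lemma}\label{poly}
Suppose that $\mu\ne1/2$, that $b_0\in\pi\Lambda$, and that $\Vb\simeq\ind\omega_2^h$ whenever $v(\cL)\le\tau$. Then $d_0\bmod\pi$ is a polynomial in $t$.
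\end{lemma}
\begin{proof}
On $W(\mathbb C_p^\flat)$, put $v_{\rho'}(\sum p^i[x_i])=\inf(i+\rho'v(x_i))$, where $v(p^\flat)=1$. Extend this to coefficients in $E$ by the tensor product norm. It is concave in $\rho'$, and $v_{\rho'}\circ\varphi=v_{p\rho'}$. Fix $\rho'\in(\rho,1)$, and let $\mathbf B$ be the Banach period ring of the circle $\rho'$.

Let $\Pi J^{-1}$ be the period matrix of the basis $f_1,f_2$ in Lemma~\ref{matrix}, with rows indexed by a basis of $V_{k,\cL}$. Then $\Sigma=\Pi^{-1}\sigma(\Pi)$ does not depend on the latter basis. The periods in Proposition~\ref{family} are $\varphi$-eigenvectors, so they lie in the image of $\varphi$ and converge at $\rho'$. Their determinant is invertible there. The passage from $\hat e_1,\cL e_2$ to $f_1,f_2$ is polynomial in $t$, with determinant independent of $t$. Hence $\Sigma$ has entries in $\mathbf B\hat\otimes E\langle t\rangle$.

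We now compute $\Sigma$ at a point with $v(t)>0$. Let $C=\smat0{\eps d_0}{a_0}0$, so that $H\equiv C\bmod\varpi$. Choose $\Pi_0\in\GL_2(W(\overline\F_p)\otimes\cO_E)$ with $\varphi\Pi_0=\Pi_0C$. Choose $\Pi_1\equiv\Pi_0\bmod\varpi$ over $W(\mathbb C_p^\flat)\otimes\cO_E$ with $\varphi\Pi_1=\Pi_1H$.

We claim that $v_{1/p}(H)\ge0$. By \eqref{tame}, it suffices that the coefficient of $u^{-j}$ in the $(1,2)$ entry of $g_-$ have valuation at least $(j+\theta)/p$. For $j=0$ this holds as $b_0\in\pi\Lambda$. For $j\ge1$ the bound $j/2$ suffices unless $(p,s)=(3,0)$, and then we have the bound $\rho j=2j/3$.

Modulo any power of $p$, the valuations of $\Pi_1$ are finite and satisfy
\[
v_1(\Pi_1)=v_{1/p}(\Pi_1H)\ge v_{1/p}(\Pi_1)\ge v_1(\Pi_1)/p.
\]
So $v_1(\Pi_1)\ge0$. By concavity, $v_{\rho'}(\Pi_1-\Pi_0)\ge(1-\rho')/2$. Since $\sigma\Pi_0=\varphi\Pi_0$, the matrix $\Sigma_1=\Pi_1^{-1}\sigma(\Pi_1)$ satisfies $v_{\rho'}(\Sigma_1-C)\ge(1-\rho')/2$.

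Let $B'=J^{-1}B(\gamma)J$, with $\gamma$ as in Theorem~\ref{normal}(4). Then $\Pi B'$ satisfies the same equation as $\Pi_1$. The $\varphi$-invariants of the extended Robba ring are $\Q_p$, so $\Pi B'\in\GL_2(E)\Pi_1$. Thus $\Sigma=B'\Sigma_1B'^{-1}$, and $\Sigma_{12}$ depends only on $\Sigma_1$, $\det B'$ and the first row of $B'$. As $\gamma\in1+\fA_+$, equation \eqref{tame} shows that $B'_{11}-1$, $B'_{12}$ and $\det B'-1$ have $v_{\rho'}\ge\rho'-\rho$. Therefore
\[
v_{\rho'}(\Sigma_{12}-\eps d_0)\ge\min\bigl(\rho'-\rho,(1-\rho')/2\bigr)>0,
\]
uniformly for $v(t)>0$. By Cauchy's estimates, the same bound holds for each Taylor coefficient in $t$. The coefficients of $\Sigma_{12}$ tend to zero, so almost all those of $d_0$ are divisible by $\pi$.
\end{proof}

\begin{lemma}\label{pole}
If $\mu<\mu_0$, then $d_0\bmod\pi$ is not a polynomial in $t$.
\end{lemma}
\begin{proof}
Here $\mu\in\Z$. Let $Z=u^p/p^{(p+1)/2}$, and let $I$ be as in Lemma~\ref{comb}(3). By Lemma~\ref{terms} and \eqref{small},
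\[
F\equiv f+\sum_{i\in I}\bigl(\xi_iZ^{m-i}+\xi_i'Z^{i-m}\bigr)\mod\pi\cA,
\]
with coefficients in $\F_p$. We have $\xi_i\ne0$ exactly when $\alpha_i=\mu$, and $\xi_i'\neq0$ exactly when $\beta_i=\mu$.

\emph{Step 1: $\Phi(\gamma)\equiv1\bmod\pi$, unless $p=3$, $\mu=0$ and $3\mid r$.}
Let $\cA'$ be the closed $\Lambda$-subalgebra of $\cA$ generated by $\pi\cA$, the monomials of $A_-$, and the $Z^{\pm(m-i)}$ for $i\in I$. The construction of $\gamma$ takes place in the corresponding subring of $\fA$, provided that the monomials in $u^{n+1}$ of $\cA'$ lie in $\pi\cA$. In that case the claim follows from Lemma~\ref{order}(2).

Choose $i\in I$ with $v(m-i)$ minimal, and put $N=p^{v(m-i)+1}$. As $x^{-3}\in\pi\cA$, the monomials of $\cA'$ outside $\pi\cA$ have exponents $0$, $-1$ or $-2$ modulo $N$. If $\mu<0$, then $i$ is deep, and $n+1\equiv pi+s+1\bmod N$ with $1\le pi+s+1\le N/p<N-2$. If $\mu=0$, then $s=1$, so $x^{-2}\in\pi\cA$ and $n+1\equiv2\bmod p$. This suffices for $p\ge5$. If $p=3$ and $3\nmid r$, then $\beta_0\ge0$ forces $m\equiv1\bmod3$. So $3\mid h$ and $A_-\equiv1\bmod\pi$, which again suffices.

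\emph{Step 2: a formula for $d_0$.}
Reduce modulo the monomials of positive weight. Then $\cA$ maps to $\F_p[Z^{\pm1}][[t]]$, and $\Phi(\gamma)$ becomes $L(\eta zZ^{-m})$ for some $\eta\in\F_p[[t]]$. So
\[
\gamma=\mat{K'}{z^{-1}}{-z}0g_-^{-1},\qquad K'=1+tF+\eta Z^{-m}=\sum_jK'_jZ^j.
\]
Write the second column of $g_-^{-1}$ as $(z^{-1}w,w')$. Then $w$ has degree at most $n$ in $u$, and $w'$ has degree $0$ and constant term $1/d_0$. The second column of $\gamma$ is $(z^{-1}(K'w+w'),-w)$.

Put $M=\lfloor n/p\rfloor+1$. Since $\gamma\in1+\fA_+$, the series $w$ is a polynomial in $Z$ of degree less than $M$, with constant term $-1$. Moreover, the coefficients of $1,Z,\dots,Z^{M-1}$ in $K'w$ are $-1/d_0,0,\dots,0$. Cramer's rule gives
\[
d_0=\Delta_{M-1}/\Delta_M,\qquad\Delta_j=\det(K'_{a-b})_{0\le a,b<j}.
\]

We may assume $\eta=0$. Indeed, in the case left out in Step 1, we have $M=m+1$, $3\nmid m$ and $\xi_0=0$. The other $i\in I$ are deep, so $3\mid m-i$. Thus $K'_{-m}$ occurs only in the corner $(0,m)$, and every other non-zero entry has $a\equiv b\bmod3$. The determinants therefore do not involve $K'_{-m}$.

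\emph{Step 3: finding a pole.}
Let $i=\max I$ and $\ell=m-i$. By Lemma~\ref{comb} we have $\xi_i\xi_i'\ne0$, except possibly when $p=3$, $i=1$, $v(m-1)=1$ and $\xi_1=0$. In that case $m\ge4$, and the only non-zero entry below the diagonal is the corner $(m,0)$. So the determinants do not involve $\xi_1'$, and we may take $i=0$ instead.

We have $M\le2\ell$. Indeed, $M\le m+2$, and $\ell\ge i+2$ when $i\ge1$. When $i=0$, either $M=m+1$, or $s=p$ and $p\mid m$. Hence, for $j=M-1$ and $j=M$, the off-diagonal part of the matrix defining $\Delta_j$ consists of two corner blocks of size $j-\ell$, on disjoint sets of indices. They are triangular, with diagonal entries $t\xi_i$ and $t\xi_i'$. It follows that
\[
\Delta_j=(1+ft)^j\,\delta_j\bigl(t/(1+ft)\bigr),
\]
where $\delta_j$ is an even polynomial of degree $2(j-\ell)$ with $\delta_j(0)=1$. So $\delta_{M-1}/\delta_M$ has at least two distinct poles. One of them corresponds to a finite value of $t$, and this is a pole of $d_0$.
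\end{proof}

\section{Reaching the optimal bound}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) If $v(\cL)<\tau$, then $v(t)>0$. By Theorem~\ref{normal} and Lemma~\ref{gauge}, $V_{k,\cL}$ has a $G_\infty$-stable lattice whose reduction has Frobenius matrix $[1]$. Applying Proposition~\ref{descent} to $\diag(1/A_+,A_-)$, with $g_0=\diag(1,A_-)$, shows that the same is true of the crystalline representation with $a_p=0$. So $\Vb\simeq\ind\omega_2^h$ by Lemma~\ref{matrix}.

(2) Suppose not. Then Proposition~\ref{family} applies with $\tau'=\tau$, so the traces are constant modulo $\pi_E$. By Lemma~\ref{trace}, $b_0\in\pi\Lambda$. Theorem~\ref{normal}(3) then gives $\mu<\mu_0$, and in particular $\mu\ne1/2$. Now Lemmas~\ref{poly} and \ref{pole} contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cong}]
Apply Proposition~\ref{family} to each $\tau'<\tau$. All the resulting families are pulled back from the same ring $S$, so they glue. Their matrix entries are analytic and bounded by $1$ on $v(t)>0$, hence are integral power series in $t$. So the lattices at $t$ and $t'$ are congruent modulo $t-t'$, which is a unit times $p^\tau(1/\cL-1/\cL')$.

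If $\mu=\mu_0$, then by Theorem~\ref{normal}(3) and Lemma~\ref{trace}, the trace of some element of $G_\infty$ is a series in $\Lambda$ whose linear coefficient is a unit. Its values at $t$ and $t'$ differ by a unit times $t-t'$, so no deeper congruence holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Take $\rho=3r/(4h)$, which lies in $(1/2,3/4)$ since $r\ge3$. Let $\Lambda=\cO_E$, where $E$ contains an element of valuation $\rho$, and let $\fm$ be its maximal ideal. Let $\cA$ be the ring of functions on the circle $v(u)=\rho$ with $v_\rho\ge0$, and define $\fA$ and $\fA_\pm$ as before.

Now $v_\rho(z)=-\rho\theta$. The monomials $u^jE_{ii}$, $u^jE_{21}$ and $u^jE_{12}$ have weights $\rho j$, $\rho(j+\theta)$ and $\rho(j-\theta)$, and $\Phi$ doubles these. So elements of $\fA_-$ have integral coefficients, and those of negative powers of $u$ lie in $\fm$. Also $\Phi$ sends the monomials of $\fA_+$ into $\fm\fA$, except that $\Phi(E_{21})\in\fA_-$ when $\theta=0$. Thus $\Psi\equiv0\bmod\fm$, and Proposition~\ref{descent} applies to every $g_0$. Moreover $A_\pm\equiv1\bmod\fm$.

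For $-m\le j\le n$, we have $v(\lambda_j)\ge\tau_2+r/6$, and
\[
v_\rho(y^j)\ge-m(2\rho-1)\ge-\frac m2\ge-\frac r6,\qquad v_\rho(2x^j)\ge1-n(1-\rho)\ge\frac13-\frac r6.
\]
So $K\equiv1\bmod\fm$ if $v(\cL)<\tau_2$. If $k=3\cdot2^j+1$, then $n=2^{j+1}$, $m=2^j-1$ and $\theta=0$. The term $2\lambda_nx^n$ then has $v_\rho=\tau_2+1/3$, and the same inequalities show that all other terms of $P(y)-2P(x)$ are strictly smaller. So if $v(\cL)=\tau_2+1/3$, then $K\equiv1-bz$ with $b$ a unit.

In both cases, taking $b=0$ in the first, \eqref{factor} gives
\[
g\equiv\gamma_0\,U(z^{-1}+b)\bmod\fm,\qquad\gamma_0=U(b)L(-z)U(-b),\qquad\Phi(\gamma_0)\equiv1\bmod\fm.
\]
By Proposition~\ref{descent} and Lemma~\ref{gauge}, the reduction has Frobenius matrix $[U(b)]$. For $b=0$ we conclude as in Theorem~\ref{main}(1). For $b$ a unit, \eqref{tame} shows that $\sigma$ has trace $b\neq0$ on $\Vb$, whereas it has trace $0$ on $\ind\omega_2^h$.
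\end{proof}

\begin{remark}
In the ranges $k\in[p+5,2p]$ and $k\in[2p+6,3p+1]$ of \cite{CG26}, formula \eqref{tau} gives $\tau=3-k/2$ and $\tau=4-k/2$, in place of $1-k/2$. For $k\le p+1$ it recovers the bound $2-k/2$ of \cite{CG23}. For $p=3$ and $k=6$ it gives $\tau=-1$, which explains the example with $v(\cL)=-2$ found numerically in \cite[\S1.3]{BLL23}.
\end{remark}

\begin{thebibliography}{BLL23}
\small
\bibitem[An24]{An24} J.~An, \emph{Slope distributions of $\cL$-invariants for modular forms}, arXiv:2411.03278.
\bibitem[Ars19]{Ars19} B.~Arsovski, \emph{Limiting measures of supersingularities}, arXiv:1911.12220.
\bibitem[BL22]{BL22} J.~Bergdall, B.~Levin, \emph{Reductions of some two-dimensional crystalline representations via Kisin modules}, Int. Math. Res. Not. (2022).
\bibitem[BLL23]{BLL23} J.~Bergdall, B.~Levin, T.~Liu, \emph{Reductions of 2-dimensional semi-stable representations with large $\cL$-invariant}, J. Inst. Math. Jussieu 22 (2023).
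\bibitem[BP24]{BP24} J.~Bergdall, R.~Pollack, \emph{New phenomena arising from $\cL$-invariants of modular forms}, arXiv:2407.17411.
\bibitem[Bre03]{Bre03} C.~Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\Q_p)$, II}, J. Inst. Math. Jussieu 2 (2003).
\bibitem[BM02]{BM02} C.~Breuil, A.~M\'ezard, \emph{Multiplicit\'es modulaires et repr\'esentations de $\GL_2(\Z_p)$ et de $\mathrm{Gal}(\overline\Q_p/\Q_p)$ en $\ell=p$}, Duke Math. J. 115 (2002).
\bibitem[Car94]{Car94} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).
\bibitem[CG23]{CG23} A.~Chitrao, E.~Ghate, \emph{Reductions of semi-stable representations using the Iwahori mod $p$ Local Langlands Correspondence}, arXiv:2311.03740.
\bibitem[CG26]{CG26} A.~Chitrao, E.~Ghate, \emph{Reduction mod $p$ of semi-stable representations of some super-Breuil weights}, arXiv:2604.16867.
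\bibitem[CoG26]{CoG26} A.~Conti, P.~M.~Gr\"af, \emph{$\cL$-invariants and deep congruences between newforms}, arXiv:2602.15211.
\bibitem[GP19]{GP19} L.~Guerberoff, C.~Park, \emph{Semistable deformation rings in even Hodge--Tate weights}, Pacific J. Math. 298 (2019).
\bibitem[Ked08]{Ked08} K.~Kedlaya, \emph{Slope filtrations for relative Frobenius}, Ast\'erisque 319 (2008).
\bibitem[KL15]{KL15} K.~Kedlaya, R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).
\bibitem[Kis06]{Kis06} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Progr. Math. 253 (2006).
\bibitem[Kis08]{Kis08} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. 21 (2008).
\bibitem[Roz20]{Roz20} S.~Rozensztajn, \emph{On the locus of 2-dimensional crystalline representations with a given reduction modulo $p$}, Algebra Number Theory 14 (2020).
\end{thebibliography}

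\end{document}
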